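\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\grad}{grad}

\newtheorem{AThm}{Theorem}
\renewcommand{\theAThm}{\Alph{AThm}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Convexity and Geodesics near an Arbitrary Real Analytic Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study geodesics near an arbitrary point of a real analytic, or more generally subanalytic, set. No normal form of the metric is assumed, the singularity need not be isolated, and the geodesics need not be minimizing. We construct a strictly convex $C^{1,1}$ function, asymptotic to half the squared distance to the point, whose gradient flow preserves the set. It follows that no singularity traps geodesics. A geodesic which hits the singular point has a limit velocity there. One which misses it has a unique closest point, and turns through an angle of at most about $\pi$. For every isolated surface singularity we also determine the asymptotic number of windings.
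\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a point $p$ of a smooth Riemannian manifold, the squared distance to $p$ is strictly convex. This is why small balls are convex \cite{Wh} and why every geodesic leaves them quickly. Grieser and Lye \cite{GL1} proved a version of this at conical and cuspidal singularities of generalized warped product type, and found how often a geodesic winds around such a singularity before it leaves. They left open what happens for metrics without this normal form, and they ask in \cite{GL2} about non-isolated singularities.

Most real analytic singularities have no such normal form, because different directions shrink at different rates. A simple example is the surface
\[
\{(x/z^2)^2+(y/z^3)^2=1,\ z>0\}\cup\{0\}\subset\R^3 ,
\]
whose cross sections flatten to a segment as they shrink. In general there are many rates, they change from place to place, and the singular set may be singular itself.

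In this paper we treat all subanalytic singularities at once. For the surface above, our results say that a geodesic passing the origin at a small distance $\delta$ leaves again, after a number of windings asymptotic to $\frac1{8\delta}\int_{-\pi/2}^{\pi/2}\sqrt{\cos\vartheta}\,d\vartheta$. The precise statements are Theorems \ref{thm:convex}, \ref{thm:radial} and \ref{thm:angular}.

\begin{Thm}[Informal summary]
Let $p$ be any point of a closed subanalytic set $X$. There is a radial function $\rho$, asymptotic to the distance to $p$, such that $\rho^2$ is strictly convex along all geodesics of $X$ near $p$. Moreover:
\begin{itemize}
\item No geodesic stays in $\{\rho\le R\}$ for a time longer than $2R$.
\item A geodesic which hits $p$ has a limit velocity there.
\item If a geodesic has minimal radius $\delta>0$, then its projection to the cross section $\{\rho=\delta\}$ has length comparable to $\delta$, and at most about $\pi\delta$.
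\item The winding law of \cite{GL1} holds at every isolated surface singularity.
\end{itemize}
\end{Thm}

\subsection{Setting}
By subanalytic we mean globally subanalytic \cite{DM}. Every germ of a real analytic or semialgebraic set has a representative of this kind. We fix a compact subanalytic set $X\subset\R^n$ containing $p=0$, and a finite family $\calA$ of subanalytic subsets of $X$ with $X\in\calA$. Typically $\calA$ consists of $X$, its regular part and the strata of a stratification.

Let $g$ be a smooth Riemannian metric on $\R^n$. After a linear change of coordinates, $g(0)$ is Euclidean. Lengths of curves and geodesics refer to $g$. The symbols $|\cdot|$, $\langle\cdot,\cdot\rangle$, $\nabla$, $D^2$ and $\dist$ are Euclidean.

\begin{Def}\label{def:geodesic}
A curve parametrised by arc length is an \textbf{elementary geodesic} if one of the following holds.
\begin{enumerate}[label=(\roman*)]
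\item It lies in a member of $\calA$ and is locally shortest there.
\item It is piecewise $C^1$, and each open piece solves the geodesic equation of a smooth submanifold belonging to $\calA$. Each break point lies on a smooth submanifold in $\calA$ to which the jump of the velocity is $g$-orthogonal.
\end{enumerate}
A \textbf{geodesic} is a locally uniform limit of elementary geodesics.
\end{Def}

This includes all geodesics of the regular part, all shortest paths, billiard trajectories in subanalytic domains, and geodesics diffracted at singular strata. We will see that limits are again parametrised by arc length.

\subsection{Results}
Everything rests on the following theorem.

\begin{AThm}[Convexity]\label{thm:convex}
There are a $C^{1,1}$ function $F$ near $0\in\R^n$ with $F(0)=0$, and constants $\alpha\in(0,1]$, $b\ge1$ and $C$, such that the gradient $V=\grad_gF$ and the $g$-Hessian $H$ of $F$, viewed as an endomorphism, have the following properties.
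\begin{enumerate}[label=(\alph*)]
\item The local flow of $V$ preserves every member of $\calA$. In particular, $V$ is tangent to every submanifold in $\calA$.
\item $1\le H\le b$ almost everywhere.
\item $|V(x)-x|+|H(x)x-x|\le C|x|^{1+\alpha}$ almost everywhere.
\end{enumerate}
\end{AThm}

We put
\[
\rho=\sqrt{2F},\qquad U_R=\{\rho\le R\},\qquad Y_\delta=X\cap\{\rho=\delta\},
\]
so that $\rho=|x|\,(1+O(|x|^\alpha))$. Along a curve $\gamma$ we write $\rho(t)$ for $\rho(\gamma(t))$. From now on $R$ is sufficiently small. Constants $C$ do not depend on $R$ or on the geodesic.

\begin{AThm}[Radial component]\label{thm:radial}
Let $\gamma$ be a geodesic in $U_R$.
\begin{enumerate}[label=(\alph*)]
\item We have $1\le(\rho^2/2)''\le b$ in the sense of distributions, and $\gamma$ has length at most $2R$. In particular $U_R$ contains no closed geodesic.
\item If $\rho(t)$ takes its minimum $\delta\ge0$ at $t=0$, then
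\begin{equation}\label{eq:radial}
\sqrt{t^2+\delta^2}\le\rho(t)\le\delta+(1+C\rho(t)^\alpha)\,|t| .
\end{equation}
\item If $\gamma(0)=0$, then there is a unit vector $e$ with $|\dot\gamma(t)-e|\le Ct^{\alpha/2}$ for almost all $t>0$.
\item Suppose that $X\setminus\{0\}$ is a smooth manifold belonging to $\calA$. Then a maximal geodesic of $X\cap\{0<\rho<R\}$ either joins $0$ to $Y_R$ with $\rho$ strictly monotone, or it enters and leaves through $Y_R$ and $\rho$ has a unique minimum along it.
\end{enumerate}
\end{AThm}

The theorem applies at every point of $X$. So every geodesic has unit one-sided velocities at all times, and by compactness the lengths of the closed geodesics of $X$ have a positive lower bound.

Now let $\gamma$ be a geodesic in $U_R$ which starts and ends on $Y_R$ and has minimal radius $\delta\in(0,R/2]$. Its \textbf{angular component} $y$ is its projection to $Y_\delta$ along the flow lines of $V$. If $Y_\delta$ is a circle, then the \textbf{number of windings} $N(\gamma)$ is the signed length of $y$ divided by the length of $Y_\delta$. Here $Y_\delta$ is oriented by the velocity of $\gamma$ at its lowest point.

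\begin{AThm}[Angular component]\label{thm:angular}
Let $\gamma$ and $y$ be as above.
\begin{enumerate}[label=(\alph*)]
\item We have
\[
\frac{\delta}{2b}\le\len(y)\le(\pi+CR^{\alpha/2})\,\delta .
\]
The curve $\gamma/|\gamma|$ on the Euclidean unit sphere has length at most $\pi+CR^{\alpha/2}$.
\item Let $g$ be Euclidean, let $X\setminus\{0\}\in\calA$ be a smooth surface whose link at $0$ is connected, and let $\gamma$ be a geodesic of this surface. The length of $X\cap\{|x|=r\}$ is asymptotic to $cr^\beta$ for some $c>0$ and some rational $\beta\ge1$. If $\beta>1$ then, uniformly in $\gamma$ as $\delta\to0$,
\[
N(\gamma)\sim\frac{C_\beta}{c\,\beta\,\delta^{\beta-1}},\qquad C_\beta=\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{1-1/\beta}\,d\vartheta .
\]
If $\beta=1$ then $N(\gamma)=\pi/c+O(R^{\alpha/2})+o(1)$.
\end{enumerate}
\end{AThm}

\begin{Rem}
\begin{enumerate}
\item The flow lines of $V$ meet the cross sections $Y_\rho$ orthogonally. Along them, lengths in the cross sections grow essentially at least like $\rho$ and at most like $\rho^b$, see \eqref{eq:ydot}. In this sense every subanalytic singularity is pinched between a cone and a cusp of finite order.
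\item The constant $\pi$ in Theorem \ref{thm:angular}(a) is attained by cones. By (b), the lower bound has to depend on the singularity.
\item For a disconnected link, apply (b) to each branch. Real analytic metrics $g$ are covered by a local analytic isometric embedding (Janet--Cartan).
\end{enumerate}
\end{Rem}

\subsection{Methods, outline of proofs}
The acceleration of a geodesic is normal to $X$, and near a singularity it is unbounded. A function whose gradient is exactly tangent to $X$ does not see this acceleration. So Theorems \ref{thm:radial} and \ref{thm:angular} follow from Theorem \ref{thm:convex} by fairly short arguments, and the main task is to reconcile exact tangency with convexity.

A thin part of $X$ of width $|x|^q$ forces $V$ to expand across it at the rate $q$. Since $q\ge1$, this is compatible with convexity. We measure widths by the distances $d_0\ge d_1\ge\dots$ to the sets of a filtration, so the natural rate for $d_l$ is $\log d_l/\log d_0$. Resolution of singularities shows that we may use any other rates which satisfy the same linear relations, from a finite list. We use this freedom to round the natural rates to bounded, slowly varying ones. These define an explicit convex function whose gradient is almost tangent to the strata. Whitney's extension theorem then removes the error, one stratum at a time.

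Section \ref{sec:strat} contains the geometry of the filtration, and Section \ref{sec:model} the explicit function. The main theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:discussion} gives further consequences and an open question.

\subsection{Related work and further remarks}
Geodesics at conical points were analysed by Melrose and Wunsch \cite{MW}. Grandjean and Grieser \cite{GG} studied those which hit a cusp, and Grieser and Lye \cite{GL1,GL2} those which pass near a cusp or through a thin neck. These works rely on a normal form of the metric and give finer information in their settings. Theorems \ref{thm:radial} and \ref{thm:angular} are modelled on the results of \cite{GL1}, where the constant $C_\beta$ was found. That paper also allows flat profiles such as $e^{-1/r}$, which are not subanalytic.

For general subanalytic sets, Bernig and Lytchak \cite{BL} proved that shortest paths have limit directions. Theorem \ref{thm:radial}(c) removes the assumption of minimality. Valette \cite{Va} constructed definable contractions $r_s$ of subanalytic germs which are $Cs$-Lipschitz. An unspecified constant $C$ does not exclude trapping; the flow of $V$ has $C=1$, although it is not definable in general. We know of no earlier result which excludes trapped or arbitrarily short closed geodesics near a general real algebraic singularity. For the exponent $\beta$ of a surface see \cite{Bi,Gr}.

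Our main external tool is the Lipschitz stratification of Mostowski and Parusi\'nski \cite{Mo,Pa1,Pa2}. Chains of nearest points and the correction of a vector field stratum by stratum come from that theory. Our use of orders of magnitude is close to the valuative approach of Halupczok and Yin \cite{HY}. The idea of obtaining expanding vector fields from a resolution of singularities is due to Palamodov \cite{Pal}, who considered fields adapted to one analytic function. See \cite{BP,Bu} for the status of his construction, which we do not use.

\section{Stratified geometry}\label{sec:strat}

We use the standard properties of subanalytic sets \cite{DM}: stability under first order definitions, cell decomposition, definable choice, and the following form of the \L ojasiewicz inequality.
\begin{quote}
(\L) If a subanalytic function $\eta$ on a subset of $\R^n\setminus\{0\}$ tends to $0$ as $x\to0$, then $|\eta(x)|\le|x|^\alpha$ near $0$ for some $\alpha>0$.
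\end{quote}

Let $B$ be a closed ball around $0$ which contains $X$ in its interior. Given a partition of $B$ into submanifolds, called strata, let $T_x$ be the tangent space of the stratum through $x$. Let $P_x$ be the Euclidean orthogonal projection onto $T_x$, and $P_x^\perp=1-P_x$. For $e\in T_x$, the derivative of $P$ along the stratum is denoted $D_eP$. A vector field $Z$ is \textbf{stratified} if $Z(x)\in T_x$ for all $x$.

\subsection{A filtration}
The following theorem is the existence of Lipschitz stratifications \cite{Pa2} (see also \cite{NV}), combined with their description by vector fields \cite[Proposition 1.5]{Pa1}.

\begin{Thm}[Mostowski, Parusi\'nski]\label{thm:MP}
Given finitely many subanalytic subsets of $B$, there are compact subanalytic sets $B^0\subset\dots\subset B^n=B$ and a constant $C$ with the following properties. The set $B^0$ is finite and contains $0$, and $B^j\setminus B^{j-1}$ is empty or a smooth submanifold of dimension $j$. Each given set is a union of strata, that is, of connected components of these manifolds. If $j\ge1$ and $K$ is compact with $B^{j-1}\subset K\subset B^j$, then every $L$-Lipschitz stratified field on $K$ extends to a $CL$-Lipschitz stratified field on $B$.
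\end{Thm}

We need a variant in which different sheets of the same dimension are added one after the other.

\begin{Lem}\label{lem:filtration}
There are compact subanalytic sets $\Sigma_0\subset\dots\subset\Sigma_m=B$, where $\Sigma_0$ is finite and contains $0$, such that each $S_k=\Sigma_k\setminus\Sigma_{k-1}$ is a smooth submanifold, contained in or disjoint from each member of $\calA$. With $d_k=\dist(\cdot,\Sigma_k)$, the following hold for $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item For $q\in S_k$ and $v\in T_q$ there is a stratified field $Z$ on $B$ with $Z(q)=v$ and Lipschitz constant at most $C|v|/d_{k-1}(q)$.
\item $S_k$ is the graph of a $C^1$ map with bounded derivative over an open subset of a coordinate plane.
\end{enumerate}
\end{Lem}

\begin{proof}
We choose stratifications $\calB_j=(B_j^i)_i$ as in Theorem \ref{thm:MP} for $j=n,\dots,0$. Let $\calB_n$ be compatible with $\calA$. Given $\calB_j$, decompose $B_j^j$ into finitely many cells such that those of dimension $j$ are graphs as in (b). For this, sort the regular points by a coordinate plane onto which the tangent space projects with the largest determinant, and apply cell decomposition. Choose $\calB_{j-1}$ compatible with the strata of $\calB_j$, with these cells and with their frontiers.

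Put $D^j=\bigcup_{i\le j}B_i^i$. By compatibility, $D^{j-1}$ contains $B_j^{j-1}$, the cells of $B^j_j$ of dimension less than $j$, and the frontiers of all its cells. So $D^j\setminus D^{j-1}$ is open in $B_j^j\setminus B_j^{j-1}$, and each of its components is open in one cell. Let $\Sigma_0=D^0$, and let $S_1,\dots,S_m$ be these components in order of increasing dimension. Then the $\Sigma_k$ are closed and (b) holds.

For (a), let $j=\dim S_k$ and $s=\dist(q,D^{j-1})\ge d_{k-1}(q)$. The field equal to $v$ at $q$ and to $0$ on $B_j^{j-1}$ is $|v|/s$-Lipschitz. Extend it to a $\calB_j$-stratified field and multiply by $\max(0,1-|x-q|/s)$. The result is $C|v|/s$-Lipschitz and vanishes on $D^{j-1}$. It is tangent to the strata of $\calB_i$ for $i\ge j$, since these are unions of strata of $\calB_j$. Hence it is tangent to every $S_l$.
\end{proof}

From now on the strata are the $S_k$ and the points of $\Sigma_0$. Let $q\in S_k$. By (a),
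\begin{equation}\label{eq:verdier}
|P_x^\perp P_q|\le C\,\frac{|x-q|}{d_{k-1}(q)}\quad(x\in B),\qquad |DP|\le\frac C{d_{k-1}}\ \text{ on }S_k .
\end{equation}
There is $c_0>0$ with the following \emph{path property}: every $x\in\Sigma_k$ with $|x-q|\le c_0d_{k-1}(q)$ is joined to $q$ by a path in $S_k$ of length at most $C|x-q|\le d_{k-1}(q)/2$. Indeed, starting at $q$, lift the segment between the projections of $q$ and $x$ to the plane in (b). The lift is too short to approach $\Sigma_{k-1}$, so it exists up to the end, and it ends at $x$ because the projection is injective on $S_k$. Integrating \eqref{eq:verdier} along this path gives
\begin{equation}\label{eq:reach}
|P_q^\perp(x-q)|\le C\,\frac{|x-q|^2}{d_{k-1}(q)}\qquad(x\in\Sigma_k).
\end{equation}
For $|x-q|>c_0d_{k-1}(q)$ this inequality is trivial.

After decreasing $c_0$, every $x$ with $d_k(x)<c_0d_{k-1}(x)$ has a unique nearest point $\pi_k(x)$ in $\Sigma_k$. This follows from \eqref{eq:reach}, since two nearest points $q,q'$ satisfy $|q-q'|^2=2\langle x-q,q'-q\rangle$. By the curvature bound in \eqref{eq:verdier}, the map $\pi_k$ is smooth there, and
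\begin{equation}\label{eq:proj}
D\pi_k=P_{\pi_k(x)}+O(d_k/d_{k-1}).
\end{equation}

\subsection{Chains of nearest points}
For every $x$ choose a nearest point $x_i\in\Sigma_i$, subanalytically in $x$. If $d_i=d_i(x)>0$, put $\nu_i=(x-x_i)/d_i$. We work near $0$, so $x_0=0$, $d_0=|x|$ and $P_{x_0}^\perp=1$. For $x\in S_k$ let
\[
I(x)=\{0\}\cup\{i:\ 0<i<k,\ d_i\le d_{i-1}/2\}.
\]
If $0\ne i\in I(x)$, then $x_i\in S_i$, $d_{i-1}(x_i)\ge d_{i-1}/2$ and $\nu_i\perp T_{x_i}$.

\begin{Lem}\label{lem:chain}
Let $x\in S_k$, $h<k$ and $u\in\R^n$. Suppose that $|P_{x_i}^\perp u|\le\eta d_i$ for all $i\in I(x)$ with $i\le h$. Then $|P_x^\perp u|\le C\eta d_h$. If $h=k-1$, then also $|(D_eP)u|\le C\eta|e|$ for $e\in T_x$.
\end{Lem}

\begin{proof}
We construct $C\eta$-Lipschitz stratified fields $Z_i$, $i\le h$, with $|Z_i(x)-u|\le C\eta d_i$. Take $Z_0=0$, and $Z_i=Z_{i-1}$ if $i\notin I(x)$. If $0\neq i\in I(x)$, the vector $P_{x_i}u-Z_{i-1}(x_i)\in T_{x_i}$ has norm at most $C\eta d_{i-1}$. Extend it by Lemma \ref{lem:filtration}(a) and add the result to $Z_{i-1}$. The sum $Z_i$ has $Z_i(x_i)=P_{x_i}u$, so it is as required.

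The first claim follows since $Z_h(x)\in T_x$. Moreover $|P_{x'}^\perp Z_h(x)|\le C\eta|x'-x|$ for all $x'$, so $|(D_eP)Z_h(x)|\le C\eta|e|$. With \eqref{eq:verdier} this gives the second claim.
\end{proof}

\subsection{Tangent vectors with prescribed rates}
We will often consider a sequence $x\to0$ and suppress its index. To prove that a quantity tends to zero, it suffices to do so along some subsequence of any given sequence. We therefore pass to subsequences without comment, so that bounded quantities converge and index sets are constant. We write $d\ll d'$ if $d/d'\to0$, and $d\asymp d'$ if the ratio and its inverse are bounded.

\begin{Lem}\label{lem:rates}
For each $k\ge1$ there is a finite set $\calL_k$ of rational linear subspaces of $\R^k$ with the following property. For every sequence $x\to0$ in $S_k$ there are a subsequence and $\Lambda\in\calL_k$ such that:
\begin{enumerate}[label=(\alph*)]
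\item $(\log d_0,\dots,\log d_{k-1})$ stays at bounded distance from $\Lambda$.
\item For each $\lambda\in\Lambda$ there are vectors $v\in T_x$ with $D_vP\to0$ and
\[
P_{x_i}^\perp v=\lambda_i\,(x-x_i)+o(d_i)\qquad\text{for all }i\in I(x).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Gamma$ be the closure of the set of tuples $\bigl(x,(x_i,d_i,\nu_i)_{i<k},P_x\bigr)$ with $x\in S_k$. It is compact and subanalytic. On all of $\Gamma$ we have $x\in\Sigma_k$, $x_i\in\Sigma_i$ and $x-x_i=d_i\nu_i$. The last entry equals $P_x$ whenever $x\in S_k$.

By the uniformization theorem \cite[Theorem 0.1]{BM}, $\Gamma$ is the image of a compact analytic manifold $M$ under an analytic map. We discard the components of $M$ on which some $d_i$ vanishes identically. By \cite[Corollary 4.9]{BM}, applied to the product of the $d_i$, we may assume that each $d_i$ is locally a unit times a monomial $\prod_jz_j^{A_{ij}}$. Finitely many such charts cover $M$, and moving the centre within a chart only replaces some columns of $A$ by zero. Let $\calL_k$ consist of the column spaces of the finitely many matrices arising in this way.

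Lift the sequence to $M$, and use coordinates $z$ centred at the limit of a subsequence. Let $\Lambda$ be the column space of the corresponding matrix $A$. Then (a) is clear. For $\lambda=Aw$ consider the vector field $\mathcal D=\sum_jw_jz_j\partial_{z_j}$. Along the sequence,
\[
\mathcal Dd_i=(\lambda_i+o(1))\,d_i,\qquad\mathcal D\nu_i\to0,\qquad\mathcal DP\to0 .
\]
Since $S_k$ is open in $\Sigma_k$, the vector $v=\mathcal Dx$ lies in $T_x$, and $D_vP=\mathcal DP$. Likewise $\mathcal Dx_i\in T_{x_i}$ for $i\in I(x)$. Now apply $P_{x_i}^\perp\mathcal D$ to the identity $x-x_i=d_i\nu_i$.
\end{proof}

\section{The model function}\label{sec:model}

\subsection{Rounding the rates}
The next lemma is elementary. Its variables $\ell_i$ will be essentially $-\log d_i$, and $\psi_i$ will be the rate at which $d_i$ expands. It is important that $\psi_i$ does not depend on the finer scales $\ell_{i+1},\ell_{i+2},\dots$. We write $\partial_l=\partial/\partial\ell_l$.

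\begin{Lem}\label{lem:round}
There are smooth functions $a_l(\ell_0,\dots,\ell_l)$, $1\le l<m$, which are bounded together with all derivatives and semialgebraic in the variables $e^{-\ell_i}$, such that
\[
\phi_l=a_l-\tfrac12\partial_la_l,\qquad\psi_0=1,\qquad\psi_l=\psi_{l-1}+\phi_l
\]
satisfy the following along every sequence $\ell\in\R^m$ with $\ell_0\to+\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $(\ell_0,\dots,\ell_{k-1})$ stays at bounded distance from $\Lambda\in\calL_k$, then the distance from $(\psi_0,\dots,\psi_{k-1})$ to $\Lambda$ tends to $0$.
\item If $\ell_l-\ell_{l-1}$ is bounded, then $a_l$ and all its derivatives tend to $0$.
\item If $\ell_l-\ell_{l-1}$ is bounded below, then $\phi_l\ge-o(1)$ and $\phi_l-\partial_l\phi_l\ge-o(1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\calE_0=\{0\}$. For $l\ge1$ let $\calE_l$ be a finite set of rational linear forms in $\ell_0,\dots,\ell_{l-1}$ which contains the form $\ell_{l-1}$. Call the real multiples of the forms $\ell_l-E$, $E\in\calE_l$, \emph{admissible}. Choosing the $\calE_l$ in decreasing order of $l$, we arrange that every $\Lambda\in\bigcup_k\calL_k$ is the common zero set of some admissible forms, and that the difference of any two members of $\calE_l$ is admissible.

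For $E\in\calE_l$ define positive weights $w_E$, with sum $1$, proportional to
\[
1/\cosh\bigl(\tfrac14(\ell_l-E(\ell))\bigr).
\]
Logarithmic differentiation gives $|\partial_lw_E|\le\frac12w_E$ and $|\partial_l^2w_E|\le\frac38w_E$. Define recursively
\[
a_l=\sum_{E\in\calE_l}w_E\,\bigl(E(\psi)-\psi_{l-1}\bigr).
\]
The brackets do not depend on $\ell_l$. Therefore
\begin{equation}\label{eq:weights}
\begin{aligned}
\psi_l&=\sum_E\bigl(w_E-\tfrac12\partial_lw_E\bigr)E(\psi),\\
\phi_l-\partial_l\phi_l&=\sum_E\bigl(w_E-\tfrac32\partial_lw_E+\tfrac12\partial_l^2w_E\bigr)\bigl(E(\psi)-\psi_{l-1}\bigr).
\end{aligned}
\end{equation}
In both lines the coefficients have sum $1$ and lie between $0$ and $2w_E$.

We claim that if $J$ is admissible and $J(\ell)$ is bounded above, then $J(\psi)\le o(1)$. For multiples of $\ell_0$ this holds because $\ell_0\to+\infty$ and $\psi_0=1$. Assume it for admissible forms in $\ell_0,\dots,\ell_{l-1}$. Along a subsequence, each $w_E$ with $E\in\calE_l$ either tends to $0$ or is bounded away from $0$. In the second case call $E$ \emph{active}. An active $E$ satisfies $|\ell_l-E(\ell)|\le|\ell_l-E'(\ell)|+O(1)$ for all $E'\in\calE_l$. So for either sign,
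\[
\pm(E-E')(\ell)\le|\ell_l-E'(\ell)|\pm(\ell_l-E'(\ell))+O(1).
\]
If $\pm(\ell_l-E'(\ell))$ is bounded above, then so is the right hand side. By the induction hypothesis,
\begin{equation}\label{eq:active}
\pm(E-E')(\psi)\le o(1)\qquad\text{for all active }E .
\end{equation}
Then \eqref{eq:weights} gives $\pm(\psi_l-E'(\psi))\le o(1)$, and the claim is proved.

Part (a) follows by applying the claim to $\pm J$, for the forms $J$ defining $\Lambda$. Part (c) follows from \eqref{eq:weights} and \eqref{eq:active} with $E'=\ell_{l-1}$. In the situation of (b), \eqref{eq:active} holds for $E'=\ell_{l-1}$ with both signs, so $a_l\to0$. This remains true for every bounded perturbation of the sequence. Since all derivatives of $a_l$ are bounded, they tend to $0$ as well.
\end{proof}

\subsection{Definition and convexity}
We first replace the $d_l$ by $C^2$ functions $r_l$. Let $\chi:[0,\infty)\to[0,1]$ be semialgebraic and $C^2$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put $r_0=|x|$ and, outside $\Sigma_l$,
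\[
\chi_l=\chi\Bigl(\frac{d_l}{c_lr_{l-1}}\Bigr),\qquad r_l=\chi_ld_l+(1-\chi_l)r_{l-1}.
\]
Here $c_l>0$ is so small that $d_l<c_0d_{l-1}$ on the support of $\chi_l$. By induction and \eqref{eq:proj}, $r_l$ is subanalytic and $C^2$ outside $\Sigma_l$, with $r_l\asymp d_l$ and $|D^jr_l|\le Cd_l^{1-j}$ for $j=1,2$.

From now on $a_l$, $\phi_l$ and $\psi_l$ are evaluated at $\ell_i=-\log r_i(x)$. We define
\[
F_l=\tfrac12\chi_l\,a_l\,d_l^2,\qquad\Phi=\tfrac12|x|^2+\sum_{l=1}^{m-1}F_l ,
\]
with $F_l=0$ on $\Sigma_l$. Outside $\Sigma_l$ we have $|D^jF_l|\le Cd_l^{2-j}$ for $j\le2$. So $F_l$ is a subanalytic $C^{1,1}$ function near $0$, and $\nabla F_l=0$ on $\Sigma_l$.

For every sequence $x\to0$ outside $\Sigma_l$ we have
\begin{equation}\label{eq:asymp}
\begin{aligned}
\nabla F_l&=\phi_l\,(x-x_l)+o(d_l),\\
D^2F_l&=\phi_l\,P_{x_l}^\perp-(\partial_l\phi_l)\,\nu_l\otimes\nu_l+o(1).
\end{aligned}
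\end{equation}
Indeed, if $d_l\asymp d_{l-1}$, then by Lemma \ref{lem:round}(b) both sides are $o(d_l)$ in the first line and $o(1)$ in the second. If $d_l\ll d_{l-1}$, then $\chi_l=1$ and $r_l=d_l$ near $x$. Derivatives falling on $r_0,\dots,r_{l-1}$ gain a factor $d_l/d_{l-1}$. The first two derivatives of $F_l$ with respect to $d_l$ are $\phi_ld_l$ and $\phi_l-\partial_l\phi_l$, and \eqref{eq:proj} gives \eqref{eq:asymp}. In both cases
\begin{equation}\label{eq:small}
\nabla F_l=o(d_{l-1}).
\end{equation}

By Lemma \ref{lem:round}(c) we get $D^2F_l\ge-o(1)$. We also have $(D^2F_l)x=o(|x|)$. For this, note that Lemma \ref{lem:rates} applies with $\lambda=\lim\psi$, by Lemma \ref{lem:round}(a). Since $\lambda_0=1$, it shows that $P_y^\perp y=o(|y|)$ as $y\to0$. If $d_l\ll d_{l-1}$, we use this with $y=x_l=x+o(|x|)$. Now (\L) gives $\alpha>0$ such that, almost everywhere near $0$,
\begin{equation}\label{eq:Phi}
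|\nabla\Phi-x|+|(D^2\Phi)x-x|\le C|x|^{1+\alpha},\qquad1-C|x|^\alpha\le D^2\Phi\le C .
\end{equation}

\subsection{The gradient is almost tangent}
The term $\nu_l\otimes\nu_l$ in \eqref{eq:asymp} could mix tangent and normal directions of a stratum. The next lemma shows that it does not: a rate can only vary where the strata are tangent to $\nu_l$.

\begin{Lem}\label{lem:rigid}
Let $y\to0$ in $S_k$ and $0<l<k$. Suppose that $d_l\ll d_{l-1}$ at $y$, and that $|P_y^\perp\nu_l|$ is bounded away from $0$. Then a bounded change of the variable $\ell_l$ changes $\phi_l$ by $o(1)$. In particular $\partial_l\phi_l\to0$.
\end{Lem}

\begin{proof}
Let $\ell'$ be the changed vector, and let $\Lambda$ be given by Lemma \ref{lem:rates}. By Lemma \ref{lem:round}(a), the vector $\lambda=\lim\,(\psi_i(\ell')-\psi_i(\ell))_{i<k}$ lies in $\Lambda$. We have $\lambda_i=0$ for $i<l$, and we must show that $\lambda_l=0$.

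Take $v\in T_y$ from Lemma \ref{lem:rates}(b), and put $u=v-\lambda_l(y-y_l)$. Then $P_{y_i}^\perp u=o(d_i)$ for all $i\in I(y)$ with $i\le l$. Lemma \ref{lem:chain} gives $P_y^\perp u=o(d_l)$. But $P_y^\perp u=-\lambda_ld_lP_y^\perp\nu_l$, so $\lambda_l=0$. The last statement follows since the second derivatives of $\phi_l$ are bounded.
\end{proof}

If $d_l\ll d_{l-1}$, then $P_y^\perp P_{y_l}\to0$ by \eqref{eq:verdier}. So \eqref{eq:asymp} and Lemma \ref{lem:rigid} give, for every sequence $y\to0$ in $S_k$,
\begin{equation}\label{eq:eigen}
P_y^\perp D^2F_l(y)=\phi_l(y)P_y^\perp+o(1)\qquad(0<l<k).
\end{equation}

\begin{Lem}\label{lem:difference}
Let $x\to0$ in $S_k$, let $i\in I(x)$ and $y=x_i$. Then
\[
P_y^\perp\bigl(\nabla\Phi(x)-\nabla\Phi(y)\bigr)=\psi_i(x)\,(x-y)+o(d_i).
\]
\end{Lem}

\begin{proof}
Distances without an argument are taken at $x$. For $i=0$ use \eqref{eq:Phi}. Let $i>0$, so that $y\in S_i$ and $x-y\perp T_y$. Put $\Delta_l=P_y^\perp(\nabla F_l(x)-\nabla F_l(y))$. For $l>i$ we have $\nabla F_l(y)=0$, so $\Delta_l=o(d_i)$ by \eqref{eq:small}. It remains to prove
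\begin{equation}\label{eq:Delta}
\Delta_l=\phi_l(x)\,(x-y)+o(d_i)\qquad(1\le l\le i).
\end{equation}
For $l=i$ this is \eqref{eq:asymp}. For $l<i$ there are three cases.

\emph{Case 1: $d_i\ll d_l$.} On the segment from $y$ to $x$ the variables $\ell_0,\dots,\ell_l$ vary by $o(1)$. If $d_l\ll d_{l-1}$, then so do $\nu_l$ and $P_{\pi_l}$, by \eqref{eq:verdier} and \eqref{eq:proj}. If $d_l\asymp d_{l-1}$, then $D^2F_l=o(1)$ on the segment. In either case $D^2F_l=D^2F_l(y)+o(1)$ there, by \eqref{eq:asymp}. Integrate along the segment and use \eqref{eq:eigen}.

\emph{Case 2: $d_i\asymp d_l\asymp d_{l-1}$.} Both gradients are $o(d_i)$ by \eqref{eq:small}, and $\phi_l(x)\to0$.

\emph{Case 3: $d_i\asymp d_l\ll d_{l-1}$.} Here $d_l(y)\le2d_l\ll d_{l-1}(y)$. By \eqref{eq:verdier} and \eqref{eq:reach} at the point $y_l$, we have $P_y^\perp(x_l-y_l)=o(d_i)$. So \eqref{eq:asymp}, at $x$ and at $y$, gives
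\[
\Delta_l=\phi_l(x)(x-y)+\bigl(\phi_l(x)-\phi_l(y)\bigr)P_y^\perp(y-y_l)+o(d_i).
\]
If $P_y^\perp(y-y_l)=o(d_i)$, we are done. Otherwise $d_l(y)\asymp d_l$, and Lemma \ref{lem:rigid} applies to $y$. Since $\ell_l(x)-\ell_l(y)$ is bounded and $\ell_j(x)-\ell_j(y)\to0$ for $j<l$, it gives $\phi_l(x)-\phi_l(y)\to0$. This proves \eqref{eq:Delta}.
\end{proof}

On $S_k$ we have $\nabla\Phi=x+\sum_{l<k}\nabla F_l$, so the restriction of $\nabla\Phi$ to $S_k$ is $C^1$.

\begin{Prop}\label{prop:almost}
There is $\alpha>0$ such that for every $x\in S_k$ near $0$ there is $v\in T_x$ with
\begin{align}
\bigl|P_{x_i}^\perp\bigl(\nabla\Phi(x)-\nabla\Phi(x_i)-v\bigr)\bigr|&\le|x|^\alpha d_i&&(i\in I(x)),\label{eq:almost1}\\
|(D_vP)e|+|P_x^\perp D_e\nabla\Phi|&\le|x|^\alpha|e|&&(e\in T_x).\label{eq:almost2}
\end{align}
\end{Prop}

\begin{proof}
Let $\eta(x)$ be the infimum of the numbers which can replace $|x|^\alpha$ in these inequalities, for some $v$. This is a subanalytic function on $S_k$. Given a sequence $x\to0$, take $v$ from Lemma \ref{lem:rates} with $\lambda=\lim\psi$. Lemma \ref{lem:difference} and \eqref{eq:eigen} show that $\eta(x)\to0$. Apply (\L) to $\eta+|x|$.
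\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Convexity}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Fix $\alpha\in(0,1]$ for which \eqref{eq:Phi} and Proposition \ref{prop:almost} hold. Call a $C^{1,1}$ function $u$ near $0$ \emph{small} if $u(0)=0$, $\nabla u(0)=0$ and $|D^2u|\le C|x|^\alpha$ almost everywhere. Let $G(x)$ be the matrix of $g$. We show by induction on $k$ that there is a small $u$ such that
\[
W=G^{-1}\nabla(\Phi+u)=\grad_g(\Phi+u)
\]
satisfies $W(x)\in T_x$ for all $x\in\Sigma_k$ near $0$. For $k=0$ take $u=0$.

Suppose that $u$ works for $k-1$. Since $G(0)=1$, the field $Q=W-\nabla\Phi$ has Lipschitz constant at most $Cs^\alpha$ on $\{|x|\le s\}$. Let $x\in S_k$, and take $v$ from Proposition \ref{prop:almost}. For $i\in I(x)$ we have $W(x_i)\in T_{x_i}$, so \eqref{eq:almost1} gives
\[
|P_{x_i}^\perp(W(x)-v)|=|P_{x_i}^\perp(W(x)-W(x_i)-v)|\le C|x|^\alpha d_i .
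\]
Thus Lemma \ref{lem:chain} applies to $W(x)-v$, with $h=k-1$ and $\eta=C|x|^\alpha$.

Consider the normal part $W^\perp=P^\perp W$, a locally Lipschitz field on $S_k$. The second fundamental form is symmetric, so $(D_eP)v=(D_vP)e$ for $e\in T_x$. Hence, almost everywhere on $S_k$,
\[
D_eW^\perp=-(D_eP)(W-v)-(D_vP)e+P^\perp D_e\nabla\Phi+P^\perp D_eQ .
\]
Lemma \ref{lem:chain} and \eqref{eq:almost2} now give
\[
|W^\perp|\le C|x|^\alpha d_{k-1},\qquad|DW^\perp|\le C|x|^\alpha .
\]

Define a field $\xi$ on $\Sigma_k$ by $\xi=0$ on $\Sigma_{k-1}$ and
\[
\xi=-|x|^{-\alpha}\bigl(P+P^\perp G^{-1}P^\perp\bigr)^{-1}W^\perp\qquad\text{on }S_k .
\]
Then $\xi(x)\perp T_x$ and $|\xi|\le Cd_{k-1}$. By \eqref{eq:verdier} and $d_{k-1}\le|x|$, we also have $|D\xi|\le C$ along $S_k$. It follows that for $x,x'\in\Sigma_k$ near $0$,
\[
|\xi(x)-\xi(x')|\le C|x-x'|,\qquad|\langle\xi(x),x'-x\rangle|\le C|x-x'|^2 .
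\]
For the first inequality, use the path property if $|x-x'|\le c_0d_{k-1}(x)$, and the bound on $|\xi|$ otherwise. The second follows from \eqref{eq:reach}.

These two inequalities are the hypotheses of Whitney's extension theorem in the class $C^{1,1}$ \cite[Chapter VI, Theorem 4]{St}, for the jet with value $0$ and gradient $\xi$. So there is $f\in C^{1,1}(\R^n)$ with $f=0$ and $\nabla f=\xi$ on $\Sigma_k$ near $0$. The function $|x|^\alpha f$ is small, and its gradient on $\Sigma_k$ is $|x|^\alpha\xi$. Adding it to $u$ leaves $W$ unchanged on $\Sigma_{k-1}$. On $S_k$ the normal part of $W$ becomes
\[
W^\perp+P^\perp G^{-1}|x|^\alpha\xi=0 .
\]
This completes the induction.

For $k=m$ we obtain a function $F_*=\Phi+u$ whose $g$-gradient is stratified near $0$. Its $g$-Hessian differs from $D^2\Phi$ by $O(|x|^\alpha)$. Put $F=F_*+AF_*^{1+\alpha/2}$ with a constant $A>0$. This multiplies the gradient and the Hessian by $1+A(1+\frac\alpha2)F_*^{\alpha/2}$, and adds to the Hessian a non-negative term of size $O(|x|^\alpha)$. For large $A$, and on a smaller neighbourhood, \eqref{eq:Phi} gives (b) and (c).

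Finally, $V$ is Lipschitz and stratified. By uniqueness of integral curves, the set of times which an integral curve spends in a given stratum is open. So an integral curve never changes its stratum, and (a) follows.
\end{proof}

\subsection{The radial component}
We record some consequences of Theorem \ref{thm:convex}. Let $\sigma$ be a Lipschitz curve near $0$, and let $\nabla^g_t$ be the covariant derivative along it. For almost all $t$,
\begin{equation}\label{eq:chainrule}
\nabla^g_tV=H(t)\,\dot\sigma(t),
\end{equation}
where $H(t)$ is $g$-symmetric and satisfies the bounds (b) and (c) at $\sigma(t)$. To see this, mollify $F$ and take a weak limit of the Hessians along $\sigma$. The bounds are convex conditions, so they pass to the limit. By \eqref{eq:chainrule}, the flow $\varphi_s$ of $V$ multiplies the length of every curve by a factor between $e^s$ and $e^{bs}$. Moreover
\begin{equation}\label{eq:V}
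\rho\le|V|_g\le(1+C\rho^\alpha)\rho .
\end{equation}
The upper bound comes from (c). For the lower bound, let $d$ be the $g$-distance from $x$ to $0$. Then (b) gives $0\ge F(x)-|V|_gd+d^2/2\ge F(x)-|V|_g^2/2$.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Write $F(t)=F(\gamma(t))$, so that $\dot F=g(V,\dot\gamma)$. We first prove $1\le\ddot F\le b$. These inequalities pass to locally uniform limits, so we may assume that $\gamma$ is elementary.

In case (ii) of Definition \ref{def:geodesic}, $V$ is orthogonal to the acceleration and to the jumps of the velocity. So $\dot F$ is continuous, and $\ddot F=g(H\dot\gamma,\dot\gamma)\in[1,b]$.

In case (i), let $\zeta\ge0$ be a test function supported in an interval on which $\gamma$ is shortest. The curves $\gamma_s(t)=\varphi_{s\zeta(t)}(\gamma(t))$ are competitors, by Theorem \ref{thm:convex}(a). For almost all $t$ we have $\dot\gamma_s=w+s\dot\zeta V$, where $w$ is the velocity at time $t$ of $\varphi_\tau\circ\gamma$, with $\tau=s\zeta(t)$ held fixed. Here $w=\dot\gamma+O(s)$ and $|w|_g\le e^{\kappa s\zeta}$, with $\kappa=1$ for $s<0$ and $\kappa=b$ for $s>0$. Hence
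\[
0\le\len(\gamma_s)-\len(\gamma)\le s\int(\kappa\zeta+\dot\zeta\dot F)\,dt+O(s^2).
\]
The two signs of $s$ give $\ddot F\ge1$ and $\ddot F\le b$.

If $F(t)$ is minimal at $t=0$, then $F(t)\ge F(0)+t^2/2$. This is the lower bound in \eqref{eq:radial}. Applied with $\delta=0$ and with any point of $\gamma$ in place of the origin, it shows that limits of elementary geodesics have unit speed. The upper bound in \eqref{eq:radial} follows from $|\dot\rho|\le|V|_g/\rho$, from \eqref{eq:V}, and from the monotonicity of $\rho$ on each side of $t=0$. If $\gamma$ is defined on $[t-h,t+h]$, then
\[
h^2\le F(t+h)+F(t-h)-2F(t)\le R^2 .
\]
This proves (a) and (b).

For (c), we have $\dot F\ge t$, $|\dot\gamma|\le1+Ct$ and $|\gamma|\le t+Ct^2$. By Theorem \ref{thm:convex}(c), $\langle\gamma,\dot\gamma\rangle\ge t-Ct^{1+\alpha}$. Therefore
\[
|\dot\gamma-\gamma/t|^2\le Ct^\alpha .
\]
So the derivative of $\gamma/t$ is $O(t^{\alpha/2-1})$, and $\gamma/t=e+O(t^{\alpha/2})$ for a unit vector $e$. This gives (c).

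In (d), the geodesic has finite length, so it converges at both ends. By maximality each limit is $0$ or lies on $Y_R$. The statement now follows from the strict convexity of $F(t)\ge0$.
\end{proof}

\subsection{The angular component}

\begin{proof}[Proof of Theorem \ref{thm:angular}(a)]
Let the minimum of $\rho$ be at $t=0$. Let $\theta$ be the angle between $\dot\gamma$ and the level set of $\rho$, so that $\sin\theta=\dot F/|V|_g$.

The flow of $V/|V|_g^2$ increases $F$ at unit rate. By \eqref{eq:chainrule}, it stretches curves in the level sets of $F$ at a logarithmic rate between $|V|_g^{-2}$ and $b|V|_g^{-2}$. We integrate this using $dF=\rho\,d\rho$ and \eqref{eq:V}. The component of $\dot\gamma$ along the level set has length $\cos\theta$, so almost everywhere
\begin{equation}\label{eq:ydot}
\Bigl(\frac\delta\rho\Bigr)^b\cos\theta\le|\dot y|_g\le(1+C\rho^\alpha)\,\frac\delta\rho\cos\theta .
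\end{equation}

From $\ddot F\ge1$ and $\dot F(0)=0$ we get $\dot F^2\ge\rho^2-\delta^2$. With \eqref{eq:V} this gives a one-sided Clairaut relation,
\begin{equation}\label{eq:clairaut}
\cos\theta\le\frac\delta\rho+C\rho^{\alpha/2}.
\end{equation}
By \eqref{eq:radial} it follows that
\begin{equation}\label{eq:tail}
\frac{|\dot y|_g}\delta\le\frac\delta{t^2+\delta^2}+C|t|^{\alpha/2-1}.
\end{equation}
Integration over $|t|\le R$ gives the upper bound. The speed of $\gamma/|\gamma|$ is at most $(\cos\theta+C\rho^\alpha)/\rho$, by Theorem \ref{thm:convex}(c). So it is also bounded by the right hand side of \eqref{eq:tail}.

For $|t|\le\delta/(2b)$ we have $|\dot F|\le\delta/2$ and $\rho^2\le\delta^2(1+\frac1{4b})<R^2$. So $\gamma$ is defined for these times, and \eqref{eq:ydot} gives $|\dot y|_g\ge\frac{\sqrt3}2e^{-1/8}>\frac12$. This proves the lower bound.
\end{proof}

On a surface, the Gauss--Bonnet theorem gives an asymptotically exact Clairaut relation.

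\begin{proof}[Proof of Theorem \ref{thm:angular}(b)]
\emph{Step 1: The cross sections.} The $Y_\rho$ are $C^{1,1}$ circles. Let $L(\rho)$ be their length. Complete $e_1=V/|V|$ to an orthonormal frame $(e_1,e_2)$ of the surface, with $e_2=\dot\gamma(0)$ at $\gamma(0)$. Let $\omega=\langle de_1,e_2\rangle$ be the connection form. By \eqref{eq:chainrule}, along every Lipschitz curve we have $\omega=\langle H\,\cdot\,,e_2\rangle/|V|$, and so
\begin{equation}\label{eq:omega}
|\omega(e_1)|\le C\rho^{\alpha-1},\qquad\frac{1-C\rho^\alpha}\rho\le\omega(e_2)\le\frac b\rho .
\end{equation}
Put $\Theta(\rho)=\int_{Y_\rho}\omega$. The divergence of $e_1$ on the surface is $\omega(e_2)$. So the divergence theorem and the coarea formula give
\begin{equation}\label{eq:Lprime}
L'(\rho)=(1+O(\rho^\alpha))\,\Theta(\rho)>0
\end{equation}
almost everywhere.

The length of $X\cap\{|x|=r\}$ is definable in an o-minimal structure, as a function of $r$ \cite{CLR}. By the Cauchy--Crofton formula it is comparable to the diameter of this connected curve. The diameter is subanalytic in $r$, hence comparable to $r^\beta$ for a rational $\beta\ge1$. So the length is asymptotic to $cr^\beta$ with $c>0$. Now $\rho\sim|x|$, and the gradients of both functions on the surface have norms tending to $1$. Computing the area of $X\cap U_\rho$ in two ways gives $\int_0^\rho L\sim c\rho^{\beta+1}/(\beta+1)$. Since $L$ is increasing, $L(\rho)\sim c\rho^\beta$.

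We also use that the Gauss curvature $K$ is absolutely integrable. Indeed, $\int|K|$ is at most a constant times the volume, with multiplicity, of the image of the Gauss map of the unit normal bundle. This map is subanalytic, so its finite fibres have bounded cardinality.

By symmetry it suffices to treat $t\ge0$. Fix $T\ge1$ and consider first $0\le t\le T\delta$, where $\rho\asymp\delta$. Until we let $T\to\infty$, constants may depend on $T$, and $o(1)$ refers to $\delta\to0$. Write $\dot\gamma=\sin\theta\,e_1+\cos\theta\,e_2$ with $\theta(0)=0$. The geodesic equation says that $\dot\theta=\omega(\dot\gamma)$. By \eqref{eq:omega},
\[
\delta\,|\dot\theta|\le b\,|\cos\theta|+o(1).
\]
So $\cos\theta\ge e^{-bT}-o(1)$, and $\theta$ has bounded variation. By \eqref{eq:ydot}, $y$ moves in the positive direction with speed comparable to $1$.

\emph{Step 2: The Clairaut relation for $\beta>1$.} Let $t_j\le T\delta$ be the time at which $y$ completes $j$ turns. We use the index $j$ for values at $t_j$, and $\Delta$ for increments from $t_j$ to $t_{j+1}$. Since $\Delta t\asymp L(\delta)=o(\delta)$, both $\theta$ and $\log\rho$ vary by $o(1)$ during a turn. Applying \eqref{eq:ydot} to the projection to $Y_{\rho_j}$, we find
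\begin{equation}\label{eq:turn}
\Delta t=(1+o(1))\frac{L(\rho_j)}{\cos\theta_j},\qquad\Delta\rho=(\tan\theta_j+o(1))\,L(\rho_j).
\end{equation}

Close the turn by a piece of a flow line of $V$. This gives a simple closed curve in the band $\{\rho_j\le\rho\le\rho_{j+1}\}$, homotopic to its cross sections. The Gauss--Bonnet theorem and \eqref{eq:omega} yield, for all $\rho\in[\rho_j,\rho_{j+1}]$,
\[
|\Delta\theta-\Theta(\rho)|\le\eps_j:=\int_{\text{band}}|K|+C\int_{\rho_j}^{\rho_{j+1}}s^{\alpha-1}\,ds .
\]
The bands have disjoint interiors, so $\sum_j\eps_j=o(1)$. With \eqref{eq:Lprime} and \eqref{eq:turn} we get
\[
\Delta\log L=(\tan\theta_j+o(1))\,\Delta\theta+O(\eps_j).
\]
Summation gives $L(\rho)\cos\theta=(1+o(1))L(\delta)$. Hence $\cos\theta=(\delta/\rho)^\beta+o(1)$, uniformly on $[0,T\delta]$.

\emph{Step 3: Counting turns for $\beta>1$.} By Step 2 and \eqref{eq:radial}, every uniform limit $\sigma(\tau)$ of the functions $\rho(\delta\tau)/\delta$ satisfies
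\[
\sigma'=\sqrt{1-\sigma^{-2\beta}},\qquad\sigma(0)=1,\qquad\sigma(\tau)\ge\sqrt{1+\tau^2}.
\]
These conditions determine $\sigma$. By \eqref{eq:turn}, the number of turns during $[0,T\delta]$ is
\[
(1+o(1))\int_0^{T\delta}\frac{\cos\theta}{L(\rho)}\,dt=\frac\delta{L(\delta)}\Bigl(\int_0^T\sigma^{-2\beta}\,d\tau+o(1)\Bigr).
\]
The substitution $\cos\vartheta=\sigma^{-\beta}$ shows that $\int_0^\infty\sigma^{-2\beta}\,d\tau=C_\beta/(2\beta)$.

Let $0<R'<R$. By \eqref{eq:tail}, the part of $\gamma$ with $t\ge T\delta$ and $\rho\le R'$ contributes at most $(T^{-1}+CR'^{\,\alpha/2})\,\delta/L(\delta)$ turns, with $C$ independent of $T$. The part with $\rho\ge R'$ has bounded length and lies in a fixed compact annulus. So it contributes $O(1)$ to the signed count, while $\delta/L(\delta)\to\infty$. We let $\delta\to0$, and then $T\to\infty$ and $R'\to0$. Adding the two halves of $\gamma$ gives
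\[
N(\gamma)\sim\frac{C_\beta\,\delta}{\beta L(\delta)}\sim\frac{C_\beta}{c\,\beta\,\delta^{\beta-1}} .
\]

\emph{Step 4: The case $\beta=1$.} By Gauss--Bonnet, $\Theta(\rho)$ converges as $\rho\to0$, and by \eqref{eq:Lprime} the limit is $c$. So the function $\delta\,\omega(e_2)\ge1-o(1)$ on $Y_\delta$ has mean value $1+o(1)$. It therefore tends to $1$ in the mean. During $[0,T\delta]$ there are boundedly many turns. Apply Gauss--Bonnet to the region bounded by $\gamma$, $y$ and a flow line, which has bounded multiplicity. This gives
\[
\theta(T\delta)=\int_{y|_{[0,T\delta]}}\omega+o(1)=\frac{\len(y|_{[0,T\delta]})}\delta+o(1).
\]
By \eqref{eq:clairaut}, $\theta(T\delta)=\pi/2+O(1/T)+o(1)$. By \eqref{eq:tail}, the part of $y$ with $t\geq T\delta$ has length at most $(T^{-1}+CR^{\alpha/2})\delta$. Add the two halves, divide by $L(\delta)\sim c\delta$, and let $T\to\infty$.
\end{proof}

\section{Discussion}\label{sec:discussion}

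\subsection{Contractions and minimal submanifolds}
For $0<s\le1$, the map $\varphi_{\log s}$ sends $U_R$ into itself, preserves every member of $\calA$, and multiplies lengths by at most $s$. So it is $s$-Lipschitz for the inner distance of $X\cap U_R$. In particular, all small balls around $0$ for the inner distance of $X$ are contractible.

Theorem \ref{thm:convex} also gives a monotonicity formula. Let $S\in\calA$ be a smooth submanifold, and let $M$ be a $d$-dimensional minimal submanifold of $S$ which is closed in $\{0<\rho<R\}$ and has finite volume. Let $\mu(s)$ be the volume of $M\cap U_s$. The field $V$ is tangent to $S$, and its divergence along $M$ is at least $d$. Cutting $V$ off near $0$ produces an error $O(\mu(\eps))$ as $\eps\to0$. So the first variation formula, the coarea formula and \eqref{eq:V} give
\[
d\cdot\mu(s)\le(1+Cs^\alpha)\,s\,\mu'(s).
\]
Hence $e^{Cs^\alpha}s^{-d}\mu(s)$ is non-decreasing for a suitable $C$, and $M$ has a density at $0$.

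\subsection{Why not the distance?}
One cannot take $\rho=|x|$, even for a cusp. Consider the bent tube $(x-z^2)^2+y^2=z^6$, $z\ge0$, and the geodesic through $(z^2-z^3,0,z)$ in the direction of the $y$-axis. At this point
\[
\tfrac12(|\gamma|^2)''=1+\langle\gamma,\ddot\gamma\rangle\sim-1/z\qquad(z\to0).
\]

Some tameness assumption is also needed. Take a surface of revolution whose profile has infinitely many critical points accumulating at the tip. Each of them gives a closed geodesic, so no function is strictly convex along all geodesics near the tip.

\subsection{What remains open}
In dimension three and higher we determine only the order of magnitude of $\len(y)$. There a geodesic can divide its velocity among directions which shrink at different rates, and we do not expect a law with a single constant. For a geodesic which hits the singularity, Theorem \ref{thm:radial}(c) controls the direction but not the motion on the finer scales.

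\begin{Quest}
Let $X$ be a subanalytic set with an isolated singularity at $0$, and let $\gamma$ be a geodesic of $X\setminus\{0\}$ which ends at $0$ but is not minimizing on any final segment. Does $\gamma$ have finite total curvature in $\R^n$?
\end{Quest}

\begin{thebibliography}{GL2}
\bibitem[BL]{BL} A.~Bernig and A.~Lytchak, \emph{Tangent spaces and Gromov--Hausdorff limits of subanalytic spaces}, J. Reine Angew. Math. 608 (2007).
\bibitem[BM]{BM} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem[Bi]{Bi} L.~Birbrair, \emph{Local bi-Lipschitz classification of 2-dimensional semialgebraic sets}, Houston J. Math. 25 (1999).
\bibitem[Bu]{Bu} J.~M.~Burgos, \emph{A proof of the Palamodov's total instability conjecture}, arXiv:2108.05829.
\bibitem[BP]{BP} J.~M.~Burgos and M.~Paternain, \emph{On the Lagrange--Dirichlet converse in dimension three}, arXiv:2208.01139.
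\bibitem[CLR]{CLR} G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000).
\bibitem[DM]{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
\bibitem[GG]{GG} V.~Grandjean and D.~Grieser, \emph{The exponential map at a cuspidal singularity}, J. Reine Angew. Math. 736 (2018).
\bibitem[Gr]{Gr} D.~Grieser, \emph{Local geometry of singular real analytic surfaces}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[GL1]{GL1} D.~Grieser and J.~O.~Lye, \emph{Geodesics orbiting a singularity}, arXiv:2304.02895.
\bibitem[GL2]{GL2} D.~Grieser and J.~O.~Lye, \emph{Winding and focussing for geodesics passing a thin cuspidal neck}, arXiv:2510.20355.
\bibitem[HY]{HY} I.~Halupczok and Y.~Yin, \emph{Lipschitz stratifications in power-bounded o-minimal fields}, J. Eur. Math. Soc. 20 (2018).
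\bibitem[MW]{MW} R.~Melrose and J.~Wunsch, \emph{Propagation of singularities for the wave equation on conic manifolds}, Invent. Math. 156 (2004).
\bibitem[Mo]{Mo} T.~Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math. 243 (1985).
\bibitem[NV]{NV} N.~Nguyen and G.~Valette, \emph{Lipschitz stratifications in o-minimal structures}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 399--421.
\bibitem[Pal]{Pal} V.~P.~Palamodov, \emph{Stability of motion and algebraic geometry}, Amer. Math. Soc. Transl. (2) 168 (1995).
\bibitem[Pa1]{Pa1} A.~Parusi\'nski, \emph{Lipschitz properties of semi-analytic sets}, Ann. Inst. Fourier 38 (1988), 189--213.
\bibitem[Pa2]{Pa2} A.~Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994), 661--696.
\bibitem[St]{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
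\bibitem[Va]{Va} G.~Valette, \emph{Poincar\'e duality for $L^p$ cohomology on subanalytic singular spaces}, Math. Ann. 380 (2021).
\bibitem[Wh]{Wh} J.~H.~C.~Whitehead, \emph{Convex regions in the geometry of paths}, Quart. J. Math. 3 (1932).
\end{thebibliography}

\end{document}
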